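\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\begin{document}
\title{Counting loops in the Euclid--Mullin graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
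\begin{abstract}
Booker and Irvine found that different runs of Euclid's argument can produce
the same set of primes, and asked how many such loops there are of modulus at
most $X$. We prove that the answer is $X^{1+o(1)}$, and that at least
$X^{1/2-o(1)}$ different moduli occur. We also show that there is no
congruence obstruction to any two paths meeting.
\end{abstract}
\maketitle

\section{Introduction}
Euclid's argument turns a product $m$ of known primes into a new prime, namely
any prime factor of $m+1$. Starting from $m=1$ and always taking the least
factor gives the \emph{Euclid--Mullin sequence} $2,3,7,43,13,53,5,\ldots$.
Mullin \cite{mullin} asked whether it contains every prime, and this is still
unknown. If one always takes the greatest factor then infinitely many primes
are missed \cite{booker,pt}; see \cite{variant,bs} for other variants.

Booker and Irvine \cite{bi} gathered all possible runs of the argument into a
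directed graph. The graph $G_n$ has root $n$, and each node $m$ has an edge to
$mp$ for every prime $p\mid m+1$. They showed by computation that $G_1$ is not
a tree, and began a study of the loops that can occur in the graphs $G_n$.

To describe these, let $P$ be an ordered tuple of distinct primes. Its
\emph{modulus} $|P|$ is the product of its entries, and we write $P_{<p}$ for
the product of the entries that precede $p$. Then $P$ labels a path from $n$
if and only if
\begin{equation}\label{eqn:path}
nP_{<p}\equiv-1\md{p}\quad\text{for every entry $p$ of $P$}.
\end{equation}
Two tuples $P,Q$ of the same modulus are \emph{equivalent} if
$P_{<p}\equiv Q_{<p}\md{p}$ for every entry $p$, so that they label paths from
the same roots. The pair $(P,Q)$ is \emph{irreducible} if, in addition,
$P\ne Q$ and the two paths meet only at their ends. For instance, $(2,3,5)$
and $(5,3,2)$ form a loop at every $n\equiv19\md{30}$.

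Let $I_q(X)$ be the number of irreducible pairs whose modulus is at most $X$
and co-prime to $q$, and let $M_q(X)$ be the number of their distinct moduli.
The co-primality condition matters because a loop in $G_1$ must avoid $2$,
$3$, $7$ and $43$; only $18$ such moduli lie below $10^9$ \cite[\S2.4]{bi}.
Booker and Irvine asked for the rate of growth of $I_1(X)$ \cite[\S4]{bi}.
Using polynomial families, they proved that $I_1(X)\ge M_1(X)\gg X^{1/5}$, with
exponent $1/7$ for odd moduli. Their data suggested an exponent of about $5/8$
for $M_1(X)$. We answer their question as follows. Put
$$
\LL(X)=\exp\left(\frac{\log X\log\log\log X}{\log\log X}\right)=X^{o(1)}.
$$

\begin{theorem}\label{thm:pairs}
There is an absolute constant $C$ such that, for every $q\in\Z_{>0}$ and all
$X$ sufficiently large in terms of $q$,
$$
X\LL(X)^{-C}\le I_q(X)\le X\LL(X)^{C}.
$$
In particular, $I_q(X)=X^{1+o(1)}$.
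\end{theorem}

\begin{theorem}\label{thm:moduli}
For every $q\in\Z_{>0}$ we have $M_q(X)\ge X^{1/2-o(1)}$ as $X\to\infty$.
\end{theorem}

A heuristic given in \S\ref{sec:questions} suggests that $1/2$ is the true
exponent for $M_q(X)$, but we do not prove a matching upper bound. Both lower
bounds rest on a method for completing two given paths to a loop. Its
qualitative form shows that no congruence condition on the root can keep two
branches apart.

\begin{theorem}\label{thm:meet}
Let $n_0,q\in\Z_{>0}$, and let $an_0$ and $bn_0$ be any two nodes of
$G_{n_0}$. Then there is an infinite arithmetic progression of
$n\equiv n_0\md{q}$ for which $an$ and $bn$ are nodes of $G_n$ with a common
descendant.
\end{theorem}

The starting point for Theorem~\ref{thm:pairs} is a pigeonhole argument that
narrowly fails. A product $m$ of $k$ primes has $k!$ orderings, each of which
determines one of $\varphi(m)$ classes of roots. We always have
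$k!\le\varphi(m)$, but the ratio can be as small as $m^{o(1)}$. A few extra
primes make up the difference and give many pairs of paths that almost meet.
The difficulty is that the extra primes impose congruences of their own, which
must be satisfied with the help of yet more primes, and so on.

In \S\ref{sec:closing} we show that this process can be made to stop, though
at enormous cost. The argument is modelled on the proofs by Mennicke
\cite{mennicke} and Bass, Milnor and Serre \cite{bass} that Mennicke symbols
over $\Z$ are trivial. In \S\ref{sec:small} we show how to reduce cheaply to a
problem of bounded size. For this we combine the large sieve with the
hypergraph container method of Balogh, Morris and Samotij \cite{bms} and
Saxton and Thomason \cite{st}. Our use of containers is analogous to their use
in counting arcs in finite planes \cite{rw}. The lower bounds are deduced in
\S\ref{sec:count}.

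\section{Compatible tuples of edges}
Throughout, a \emph{tuple} is a finite, possibly empty, sequence of distinct
primes. A squarefree integer $x>0$ written inside a tuple stands for its prime
factors in increasing order; we call it a \emph{block}, and define $x_{<p}$
accordingly. Implied constants are absolute unless we say otherwise.

Tuples $P$ and $Q$ are \emph{compatible} if $P_{<p}\equiv Q_{<p}\md{p}$ for
every prime $p$ that occurs in both. By \eqref{eqn:path} and the Chinese
remainder theorem, this means that they label paths from a common root. We
will obtain irreducible pairs by cutting two paths at their first meeting.

\begin{lemma}\label{lem:cut}
Let $P$ and $Q$ be equivalent, with different first entries. Then their
shortest non-empty initial segments of equal modulus form an irreducible pair.
The segment of $Q$ contains the first entry of $P$, and vice versa.
\end{lemma}
\begin{proof}
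The two segments have the same entries and inherit the congruences from $P$
and $Q$. They are distinct, and by minimality they meet only at their ends.
\end{proof}

\subsection{The upper bound}
The upper bound in Theorem~\ref{thm:pairs} holds even if reducible pairs are
included.

\begin{proposition}\label{prop:upper}
The number $E(X)$ of ordered pairs of equivalent tuples of modulus at most $X$
satisfies $E(X)\le X\LL(X)^{O(1)}$ for large $X$.
\end{proposition}
\begin{proof}
For $P=(p_1,\ldots,p_k)$, put
$$
d_i(P)=\#\{j\ge i:p_i\cdots p_{j-1}\equiv1\md{p_j}\},
\qquad D(P)=\prod_{i=1}^kd_i(P),
$$
where $j=i$ is always counted. If $P$ labels a path from $n$ then $d_i(P)$ is
the number of edges leaving $np_1\cdots p_{i-1}$ whose label divides $|P|$. A
random walk from $n$ that chooses uniformly among such edges therefore follows
$P$ with probability $1/D(P)$. Hence $\sum_{P\in\mathcal{C}}1/D(P)\le1$ for
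each equivalence class $\mathcal{C}$. By the Cauchy--Schwarz inequality,
$(\#\mathcal{C})^2\le\sum_{P\in\mathcal{C}}D(P)$, and so
$E(X)\le\sum_{|P|\le X}D(P)$.

Fix the length $k\ge1$; necessarily $k\ll\log X/\log\log X$. As the $p_i$ are
distinct, we have $\prod_i(p_i+k)\le X\prod_{i=1}^k(1+k/i)\le4^kX$. Thus, with
$\eta=1/\log\log X$, the tuples of length $k$ contribute at most
$$
(4^kX)^{1+\eta}\sum_{(p_1,\ldots,p_k)}\prod_{i=1}^k
\frac{d_i(P)}{(p_i+k)^{1+\eta}}.
$$
Note that $d_i(P)$ depends only on $p_i,\ldots,p_k$. Once
$p_{i+1},\ldots,p_k$ are fixed, the condition for a given $j>i$ confines $p_i$
to one class modulo $p_j$. The sum of $(t+k)^{-1-\eta}$ over the positive
integers $t$ in one class modulo $d$ is at most $1/k+1/(d\eta)$, so
$$
\sum_{p_i}\frac{d_i(P)}{(p_i+k)^{1+\eta}}
\le1+\frac1\eta\Bigl(1+\sum_{j>i}\frac1{p_j}\Bigr)\ll(\log\log X)^2.
$$
Summing over $p_1,\ldots,p_k$ in that order bounds the contribution by
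$X^{1+\eta}(\log\log X)^{O(k)}$, and summing over $k$ gives the result.
\end{proof}

\subsection{Defects}
Suppose that $P$ and $Q$ are compatible and that $|Q|$ divides $|P|$. The
primes that $Q$ has yet to pick up, and the conditions for doing so, are
recorded by
\begin{equation}\label{eqn:defect}
z=|P|/|Q|,\qquad r\equiv P_{<p}/|Q|\md{p}\quad\text{for }p\mid z.
\end{equation}

\begin{definition}
A \emph{defect} is a pair $(z,r)$, where $z$ is a squarefree positive integer
and $r\in(\Z/z\Z)^\times$. There are two kinds of \emph{move} from $(z,r)$.
\begin{enumerate}
\item A tuple $U$ \emph{discharges} $(z,r)$ if every prime $p\mid z$ occurs in
$U$ and satisfies $U_{<p}\equiv r\md{p}$. The other entries of $U$ are the
\emph{helpers} of the move. The new defect is $(z',r')$, where $z'=|U|/z$ and
$r'\equiv U_{<h}/z\md{h}$ for each helper $h$.
\item If $s$ is a squarefree positive divisor of $z-1$ then we may pass to
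$(z,r/s)$. The helpers are the prime factors of $s$.
\end{enumerate}
In a sequence of moves, all helpers are required to be distinct and co-prime
to the initial $z$. The sequence \emph{closes} the defect if it ends with
$z=1$.
\end{definition}

\begin{lemma}\label{lem:extend}
If the defect \eqref{eqn:defect} can be closed with helpers not dividing
$|P|$, then $P$ and $Q$ are initial segments of equivalent tuples whose
entries are those of $P$ together with the helpers.
\end{lemma}
\begin{proof}
For a move of the first kind, append $U$ to $Q$. The result is compatible with
$P$, since $|Q|U_{<p}\equiv P_{<p}\md{p}$ for $p\mid z$. After exchanging the
roles of the two tuples, the defect is $(z',r')$, because
$|Q|U_{<h}/|P|=U_{<h}/z$. For a move of the second kind, append the block $s$
to both tuples. They remain compatible, since $|P|\equiv|Q|\md{s}$, and their
defect is $(z,r/s)$. When $z=1$ the tuples are equivalent.
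\end{proof}

\begin{remark}
If $|P|=|Q|$ then the ratios $P_{<p}/Q_{<p}$ modulo $p$ are, up to inversion,
the tame symbols of $\prod\{p',p''\}\in K_2(\Q)$, where the product is over
the pairs for which $p'$ precedes $p''$ in $P$ but follows it in $Q$. By
Tate's computation of $K_2(\Q)$ \cite[\S11]{milnor}, loops are thus relations
among Steinberg symbols. We will not use this, but it explains the form of the
next section.
\end{remark}

\section{Closing a defect}\label{sec:closing}
We begin with a standard consequence of the sieve.

\begin{lemma}\label{lem:sieve}
There is an absolute constant $C_0\ge1$ with the following property. Let
$f\in\Z[t]$ be a product of at most seven distinct linear polynomials in
$\Z[t]$ with positive leading coefficients, and suppose that $f$ has no fixed
prime divisor. Then, for any $N$, there are arbitrarily large $t$ such that
$f(t)$ is a product of at most $C_0$ distinct primes, all exceeding $N$.
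\end{lemma}
\begin{proof}
The polynomial $f$ has at most $\min(7,p-1)$ roots modulo each prime $p$. By
the fundamental lemma \cite[Chapter 2]{hr}, there is an absolute $c>0$ such
that, for large $T$, there are $\gg T/(\log T)^7$ values $t\in(T,2T]$ for
which $f(t)$ has no prime factor below $T^c$. For large $T$, a prime
$p\ge T^c$ divides at most one of the linear factors, so only
$O_f(T^{1-c}+T^{1/2})$ of these $f(t)$ fail to be squarefree. The others have
at most $8/c$ prime factors.
\end{proof}

Call a set of primes \emph{sparse} if it has at most $C_0$ elements in every
interval $(Y,2Y]$.

\begin{proposition}\label{prop:close}
For any $N$, every defect can be closed with a sparse set of helpers, all
exceeding $N$.
\end{proposition}

\subsection{Moves with blocks}
For a block $x$ and a rational number $u$ that is invertible modulo $x$, let
$[x;u]$ denote the defect $(x,r)$ with $r\equiv ux_{<p}\md{p}$ for $p\mid x$.
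Every defect has this form, and $[x;1]$ is closed by the tuple $(x)$.
Discharging with the tuple $(y,x)$, and making a move of the second kind, give
respectively
\begin{align}
[x;u]&\longrightarrow[y;1/x]&&\text{if }y\equiv u\md{x},\label{eqn:S}\\
[x;u]&\longrightarrow[x;-ku]&&\text{if }x=1+ks.\label{eqn:P}
\end{align}
Here the new block $y$ or $s$ must be a product of distinct unused primes. We
will often use the following instances of \eqref{eqn:S}:
\begin{align}
[x;-1/A]&\longrightarrow[m;y]\longrightarrow[y;-A]
&&\text{if }xy=1+Am,\label{eqn:R}\\
[y;c]&\longrightarrow[y+c;-1/c]&&\text{if }c\in\Z.\label{eqn:T}
\end{align}

The point of \eqref{eqn:R} is that $y$ may run through an arithmetic
progression. In each construction below, the new blocks are at most seven
integer-valued linear functions on such a progression. We call the increment
of a block its \emph{slope}. The slopes will be positive, and two blocks of
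equal slope will differ by a non-zero constant. To apply
Lemma~\ref{lem:sieve} it is then enough to check that
\begin{itemize}
\item[(i)] each block is co-prime to its slope;
\item[(ii)] for each prime $p\le7$, some $y$ makes all of the blocks co-prime
to $p$.
\end{itemize}
Whenever we choose helpers by Lemma~\ref{lem:sieve} or by Dirichlet's theorem,
we take them to exceed $N$, all constants chosen so far, and twice every
earlier helper. The set of all helpers will therefore be sparse.

Put $K=210^2$.

\begin{lemma}\label{lem:blocks}
Let $x=1+K\xi>1$ be squarefree and co-prime to $A=KA'$, where $A'\in\Z_{>0}$
and $(\xi,A')=1$. Starting from $[x;-1/A]$:
\begin{enumerate}
\item if $\xi+A'$ is odd, we can reach some $[x';-1/(KA)]$;
\item if $\xi$ is odd, we can reach some $[x';-1/A']$;
\item if $\xi$ is odd, $(A',K)=1$, and $B\equiv x\md{A'}$ is a positive
multiple of $K$, we can reach some $[x';-1/B]$ with $A'x'\equiv-1\md{B}$;
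\item if $\xi$ is odd and $A'=15$, we can close the defect.
\end{enumerate}
In {\rm(1)} and {\rm(2)} we have $xx'\equiv1\md{A}$ and $x'=1+K\xi'$ with
$(\xi',A)=1$.
\end{lemma}
\begin{proof}
Let $y$ run through the class $1/x$ modulo $A$, and use \eqref{eqn:R} to reach
$[y;-A]$. Write $y=1+Ks$. Then $m$, $y$ and $s$ have slopes $x$, $A$ and $A'$,
and
\begin{equation}\label{eqn:xi}
\xi+xs=A'm.
\end{equation}
For (1), use \eqref{eqn:P} and then \eqref{eqn:T}:
$$
[y;-A]\longrightarrow[y;KA]\longrightarrow[y+KA;-1/(KA)].
$$
The new blocks are $m$, $y$, $s$ and $y+KA$. For (2), put
$v=y-A=1+K(s-A')$, and use \eqref{eqn:T} and then \eqref{eqn:P}:
$$
[y;-A]\longrightarrow[v;1/A]\longrightarrow[v;-1/A'].
$$
The new blocks are $m$, $y$, $v$ and $s-A'$.

We have $(m,x)=(y,A)=1$, and $(s,A')=1$ by \eqref{eqn:xi}. This gives (i). A
prime $p\le7$ can divide only $m$ and the block of slope $A'$, each for at
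most one class of the parameter. This gives (ii) for odd $p$. For $p=2$, take
$m$ odd; then \eqref{eqn:xi} gives $s\equiv\xi+A'$ and
$s-A'\equiv\xi\md{2}$, as required. Finally, $\xi'$ equals $s+A$ in (1) and
$s-A'$ in (2). It is co-prime to $A$ because the helpers exceed $A$.

For (3), continue from (2), with the same variable $y$, by
\begin{equation}\label{eqn:flip}
[v;-1/A']\longrightarrow[w;B]\longrightarrow[w+B;-1/B],
\qquad w=(Bv-1)/A'.
\end{equation}
The two extra blocks have slope $BK$. They are co-prime to $B$, and hence to
$K$, since $A'w\equiv-1\md{B}$. So (i) and (ii) still hold.

For (4), write $v=1+15\omega$. Then $\omega$ is a multiple of $210$ and has
slope $K$. The moves \eqref{eqn:flip} with $B=16$ have $w=16\omega+1$, and
lead to $[1+16(\omega+1);-1/16]$. Now \eqref{eqn:P} with $k=16$ leads to
$[16\omega+17;1]$, which is closed without further helpers. The three extra
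blocks $16\omega+1$, $16\omega+17$ and $\omega+1$ are always co-prime to
$210$, so again (i) and (ii) hold.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:close}}
The aim is to reach a defect $[x;-1/(15K^f)]$ to which parts (2) and (4) of
Lemma~\ref{lem:blocks} apply.

\medskip
\emph{Step 1.} Apply \eqref{eqn:S} four times, taking the new blocks to be
large primes $\rho_0,\rho_1,\rho_2,x$. By Dirichlet's theorem we may also
prescribe the classes of the last three modulo $K^2$. Take
$\rho_1\equiv3\md{4}$. By quadratic reciprocity we can then choose the class
of $\rho_2$ modulo $4$ so that $\leg{\rho_1}{\rho_2}=1$. Take
$x\equiv1+K\md{K^2}$. We arrive at $[x;1/\rho_2]$, and since
$x\rho_1\equiv1\md{\rho_2}$, we have $\leg{\rho_2}{x}=\leg{x}{\rho_2}=1$.

Choose a prime $a>x$ such that $A=K^2a\equiv-\rho_2\md{x}$. Our defect is then
$[x;-1/A]$. As $x\equiv1\md{60}$, we have $\leg{-15a}{x}=1$.

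\medskip
\emph{Step 2.} We choose two more primes $g$ and $\ell$. Like $a$, they are
constants of the construction and not helpers. Let $g>KA$ satisfy
$gx\equiv-1-A\md{KA}$, and let $g^\nu$ be the exact power of $g$ dividing
$K^{g-1}-1$. Let $\ell>g$ satisfy
$$
\ell\equiv-1\md{4\varphi(KA)},\qquad 15A_1\equiv1\md{g^\nu},
\qquad\text{where }A_1=KA\ell.
$$
The symbol $\leg{-60a}{\cdot}$ is an odd character whose modulus divides $A$,
and $K$ is a square, so
$$
\leg{g}{\ell}=\leg{-\ell}{g}=\leg{-15a}{g}=-\leg{-15a}{x}=-1.
$$
Put $e=\frac14(\ell-1)^2$ and $b=g^e$. Then $e$ is an odd multiple of
$\frac12(\ell-1)$ and $e\equiv1\md{\varphi(KA)}$. Hence
\begin{equation}\label{eqn:b}
b\equiv-1\md{\ell},\qquad -bx\equiv1+A\md{KA}.
\end{equation}
The powers of $K^{g-1}$ represent, modulo $b$, every integer that is $1$
modulo $g^\nu$. So there is an $f\ge2$ such that
\begin{equation}\label{eqn:f}
15K^fA_1\equiv1\md{b}.
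\end{equation}

\medskip
\emph{Step 3.} Let $y$ run through the class $-b$ modulo $KA_1$. By
\eqref{eqn:b} we can write $xy=1+Am$ with $m\equiv1\md{K}$, and $y=1+K\ell s$.
Then \eqref{eqn:R}, \eqref{eqn:P} and \eqref{eqn:T} give
$$
[x;-1/A]\longrightarrow[y;-A]\longrightarrow[y;A_1]
\longrightarrow[x_1;-1/A_1],\qquad x_1=y+A_1.
$$
The blocks $m,y,s,x_1$ have slopes $xK^2\ell$, $KA_1$, $KA$, $KA_1$. Both $y$
and $x_1$ are co-prime to $A_1$. The block $m$ is co-prime to $Kx$, and also
to $\ell$, because $Am\equiv x-1\md{\ell}$. The block $s$ is co-prime to $Ka$,
because $\ell xs\equiv-(x-1)/K\md{Ka}$. Thus (i) and (ii) hold, and we fix a
suitable $y$. Note that $x_1\equiv1\md{K}$, and that $x_1+b=jA_1$ with
$j\equiv1\md{K}$.

\medskip
\emph{Step 4.} Now let $y$ run through the solutions of $x_1y=1+A_1m$ with
$m\equiv1\md{K}$. Put
$$
v=y-A_1,\qquad w=\frac{bv+1}{A_1}=jy-m-b,\qquad x_2=w+Kb.
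$$
Since $y\equiv1$ and $b\equiv-1\md{K}$, we can write $w=1+Ks$. We have the
moves
$$
[x_1;-1/A_1]\longrightarrow[y;-A_1]\longrightarrow[v;1/A_1]
\longrightarrow[w;-b]\longrightarrow[w;Kb]\longrightarrow[x_2;-1/(Kb)].
$$
The blocks $m,y,v,w,x_2,s$ have slopes $Kx_1$, $KA_1$, $KA_1$, $Kb$, $Kb$,
$b$. The first five are $1$ modulo $K$, and the slope of the last is co-prime
to $K$, so (ii) holds. For (i), note that $(m,x_1)=(y,A_1)=1$ and that
$w\equiv1/A_1\equiv15\not\equiv0,1\md{g}$. Again we fix a suitable $y$.

\medskip
\emph{Step 5.} We have $x_2=1+K(s+b)$ with $(s,2b)=1$, and
$A_1x_2\equiv1\md{b}$. Hence part (1) of Lemma~\ref{lem:blocks} applies with
$A'=b$. Following it by part (2), we reach $[x_3;-1/(Kb)]$, where
$x_3\equiv x_2\md{b}$ and $(x_3-1)/K$ is co-prime to $Kb$. By \eqref{eqn:f},
part (3) applies with $B=15K^f$. It leads to $[x_4;-1/(15K^f)]$, and by
\eqref{eqn:b},
$$
x_4\equiv-1/b\equiv x\equiv1+K\md{K^2}.
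$$
We now apply part (2) $f-1$ times, and finish with part (4).
\qed

\subsection{Proof of Theorem~\ref{thm:meet}}
Let $P$ and $Q$ label paths from $n_0$ to $an_0$ and $bn_0$. They are
compatible. For each entry $p$ of $Q$ missing from $P$, append to $P$ a new
prime not dividing $qab$, and then $p$. By Dirichlet's theorem this can be
done so as to preserve compatibility. Now $|Q|$ divides $|P|$. By
Proposition~\ref{prop:close} and Lemma~\ref{lem:extend}, the two tuples extend
to equivalent tuples in which no new prime divides $qab$. For these, the
condition \eqref{eqn:path} reads $n\equiv n_0\md{p}$ when $p\mid ab$, and
prescribes one class modulo each new prime. The theorem follows from the
Chinese remainder theorem.
\qed

\section{Closing a defect with small primes}\label{sec:small}
Let $\PP(Y)$ be the set of primes in $(Y,2Y]$, and put
$$
\pi_Y=\#\PP(Y)\sim Y/\log Y,\qquad T(Y)=\lfloor\pi_Y/1000\rfloor,
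\qquad\lambda=\log Y.
$$
In this section $Y$ is assumed to exceed a suitable absolute constant.

\subsection{Products in residue classes}
Consider a family of $\sigma$ positive integers $t\le N$, in which no integer
occurs more than $\rho$ times. Let $S(d,c)$ count the members congruent to $c$
modulo $d$, and put
$$
V(d)=d\sum_{c\bmod d}\Bigl(S(d,c)-\frac\sigma d\Bigr)^2,\qquad
V^*(d)=\sum_{\substack{a\bmod d\\(a,d)=1}}
\Bigl|\sum_te^{2\pi iat/d}\Bigr|^2.
$$
Parseval's identity and the large sieve inequality \cite[Chapter 7]{ik} give
\begin{equation}\label{eqn:LS}
V(d)=\sum_{\substack{d'\mid d\\d'>1}}V^*(d'),\qquad
\sum_{d\le Z}V^*(d)\le(N+Z^2)\rho\sigma.
\end{equation}
First take the family of $\pi_Y^2$ products $hh'$ with $h,h'\in\PP(Y)$. We
call a prime $p>2Y$ \emph{$Y$-good} if
$\sum_c|S(p,c)-\pi_Y^2/p|\le\pi_Y^2/100$.

\begin{lemma}\label{lem:four}\hspace{1pt}
\begin{enumerate}
\item All but $O((Z/Y)^2\lambda^2)$ primes in $(2Y,Z]$ are $Y$-good.
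\item Let $p\le Y^{7/4}$ be $Y$-good, and let $H\subseteq\PP(Y)$ with
$\#H\ge0.99\pi_Y$. Then each non-zero class modulo $p$ is the product of at
least $\pi_Y^4/(5p)$ ordered quadruples of distinct primes from $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p$ is not good then $V(p)\ge10^{-4}\pi_Y^4$ by Cauchy--Schwarz, so (1)
follows from \eqref{eqn:LS}.

For (2), restricting to $H$ removes at most $0.02\pi_Y^2$ pairs. Hence all but
at most $0.06p$ classes are represented by at least $\pi_Y^2/(2p)$ pairs from
$H$, and such classes are non-zero. A given non-zero class is a product of two
of them in at least $0.88p$ ways. This gives at least $0.22\pi_Y^4/p$
quadruples. At most $6\pi_Y^2=o(\pi_Y^4/p)$ of these have a repeated entry,
since any three entries determine the fourth.
\end{proof}

Thus a good prime can be discharged at the cost of four helpers. To make a
defect smaller we must use fewer helpers than we discharge primes, and our
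next aim is to discharge a hundred primes with two.

\subsection{Bursts}
Let $H\subseteq\PP(Y/2)$ with $\#H\ge0.99\pi_{Y/2}$, and put
$$
\Omega=\{(p,c):p\in\PP(Y),\ c\in\Z/p\Z\},
$$
so that $\#\Omega\le Y^2$. A \emph{burst} is a tuple
$(h_1,h_2,p_1,\ldots,p_{100})$ with $h_1,h_2\in H$ and $p_i\in\PP(Y)$. Its
\emph{trace} is the set
$$
\{(p_i,\ h_1h_2p_1\cdots p_{i-1}\bmod p_i):1\le i\le100\}\subseteq\Omega.
$$

\begin{lemma}\label{lem:containers}
For each such $H$ there is a family of at most $\exp(Y^{199/200})$ subsets of
$\Omega$, called containers, each of size at most $Y^2\lambda^{-10^4}$, such
that every subset of $\Omega$ that includes no trace lies in a container.
\end{lemma}
\begin{proof}
We use the hypergraph container lemma in the form stated in
\cite[\S3]{survey}. Let $\HH$ be a $k$-uniform hypergraph with $v$ vertices
and $e>0$ edges, and let $\Delta_l$ be the greatest number of edges containing
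a given set of $l$ vertices. Suppose that $\alpha,\beta\in\Z_{>0}$ satisfy
\begin{equation}\label{eqn:codegree}
\Delta_l\le(\alpha/v)^{l-1}e/\beta\quad\text{for }1\le l\le k.
\end{equation}
The lemma provides sets of size at most $v-2^{-k(k+1)}\beta$, indexed by the
sets of at most $(k-1)\alpha$ vertices, such that every independent set of
$\HH$ lies in one of them.

Let $C\subseteq\Omega$ with $\#C>Y^2\lambda^{-10^4}$, and let $\HH$ be the
hypergraph on $C$ whose edges are the traces lying in $C$. Let $\cS_i$ be the
set of partial bursts $(h_1,h_2,p_1,\ldots,p_i)$ whose $i$ trace elements lie
in $C$. We claim that $\#\cS_i\ge Y^{i+2-o(1)}$ for $0\le i\le100$, uniformly
in $C$ and $H$. This is clear for $i=0$.

Assume it for some $i$, and apply \eqref{eqn:LS} to the moduli of the members
of $\cS_i$, with $N=(2Y)^{i+2}$, $Z=2Y$ and $\rho=O(1)$. This gives
$\sum_{p\in\PP(Y)}V(p)\ll Y^{i+2}\#\cS_i$. Each $(p,c)\in\Omega$ with
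$S(p,c)<\#\cS_i/(2p)$ contributes at least $(\#\cS_i)^2/(8Y)$ to this sum, so
there are at most $Y^{1+o(1)}\le\frac12\#C$ such pairs. Extending by the other
elements of $C$, and removing extensions that repeat a prime, we get
$$
\#\cS_{i+1}\ge\frac{\#C}2\cdot\frac{\#\cS_i}{4Y}-i\,\#\cS_i
\ge Y^{i+3-o(1)}.
$$
This proves the claim.

Given $p_1,\ldots,p_{100}$ in order, one element of the trace confines the
integer $h_1h_2\le Y^2$ to $O(Y)$ values, and two elements determine it. Hence
$$
e\ge Y^{102-o(1)},\qquad\Delta_1\ll Y^{100},\qquad
\Delta_l\ll Y^{100-l}\quad\text{for }2\le l\le100.
$$
Take $\alpha=\lceil Y^{99/100}\rceil$ and $\beta=\lceil Y^{2-1/300}\rceil$.
The right-hand side of \eqref{eqn:codegree} is at least
$$
Y^{100-\frac{101}{100}(l-1)+\frac1{300}-o(1)},
$$
so \eqref{eqn:codegree} holds. We may therefore replace $C$ by at most
$\exp(O(Y^{99/100}\lambda))$ subsets, each smaller by $\gg\beta$, such that
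every trace-free subset of $C$ lies in one of them. Start from $C=\Omega$ and
repeat this for every set that is still too large. The process ends after
$O(Y^{1/300})$ rounds, and $\frac{99}{100}+\frac1{300}<\frac{199}{200}$.
\end{proof}

\subsection{Shrinking a defect}
An arbitrary defect might admit no bursts. We get around this by first
transferring it to new primes, which can be done in so many ways that some way
avoids every container.

Let $\EE$ be a sparse set of primes, to be held in reserve. Let $\BB(Y)$ be
the set of $(Y/2)$-good primes in $\PP(Y)\setminus\EE$. By
Lemma~\ref{lem:four}, $\#\BB(Y)=\pi_Y-O(\lambda^2)$, uniformly in $\EE$. We
say that a defect $(z,r)$ has \emph{scale} $Y$ if $z$ is a product of exactly
$T(Y)$ primes from $\BB(2Y)$.

\begin{proposition}\label{prop:shrink}
If $Y$ exceeds an absolute constant, then from any defect of scale $Y$ we can
reach a defect of scale $Y/4$, with helpers from $\BB(Y)\cup\BB(Y/2)$.
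\end{proposition}
\begin{proof}
Let $(z,r)$ be the defect and put $T=T(Y)$. Let $\UU$ be the set of tuples
that discharge it and consist of $T$ consecutive quintuples
$(h_1,h_2,h_3,h_4,p)$, with $h_i\in\BB(Y)$ and $p\mid z$. We may take the
primes $p$ in any order, and at least $0.99\pi_Y$ helpers are available at
every stage. By Lemma~\ref{lem:four},
\begin{equation}\label{eqn:manyU}
\#\UU\ge T!\left(\frac{\pi_Y^4}{20Y}\right)^T\ge Y^{4T}\lambda^{-6T}.
\end{equation}
For $U\in\UU$, let $\Gamma(U)\subseteq\Omega$ be the set of pairs
$(h,U_{<h}\bmod h)$, where $h$ runs over the helpers. We claim that if
$C\subseteq\Omega$ and $\#C\le Y^2\lambda^{-10^4}$, then
\begin{equation}\label{eqn:rare}
\#\{U\in\UU:\#(\Gamma(U)\cap C)\ge T/100\}\le\lambda^{-T}\#\UU.
\end{equation}

Call $h\in\PP(Y)$ \emph{light} if $C$ has at most $Y\lambda^{2-10^4}$ elements
with first coordinate $h$. At most $Y\lambda^{-2}\le T/200$ primes are not
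light. So a tuple counted in \eqref{eqn:rare} has at least $T/200$ light
helpers whose pairs lie in $C$. Some $\lceil T/800\rceil$ of them occupy the
same place $\iota\in\{1,2,3,4\}$ in their quintuples. There are at most
$4\cdot2^T$ choices for $\iota$ and the positions of these quintuples.

Now \emph{mark} the $T$ primes dividing $z$ and all $T$ helpers in place
$\iota$. There are at most $(4Y)^{2T}$ choices for the marked entries. There
are then at most
$$
(2Y)^T\lambda^{(2-10^4)T/800}\le(2Y)^T\lambda^{-12T}
$$
choices for the residues $U_{<h}\bmod h$ at the marked helpers. The residues
at the primes dividing $z$ are prescribed by $r$.

We fill in the unmarked entries from left to right. They form maximal runs of
some length $a\le3$, each followed by a maximal run of $a'$ marked entries. By
inspection of the four values of $\iota$, we always have $1\le a'\le a$. Given
the earlier entries, the product of an unmarked run is an integer at most
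$(2Y)^a$ in a known class modulo a number exceeding $Y^{a'}$. Hence the run
can be chosen in $O(Y^{a-a'})$ ways. The sum of $a-a'$ over all runs is $T$,
or $T+1$ when $\iota=1$. In total there are at most
$e^{O(T)}Y^{4T+1}\lambda^{-12T}$ tuples, and \eqref{eqn:rare} follows from
\eqref{eqn:manyU}.

Consider all triples $(H,C,d)$, where $H$ is as in
Lemma~\ref{lem:containers}, $C$ is one of its containers, and $d$ is a
squarefree product of primes from $\PP(Y)\cup\PP(Y/2)$. There are $e^{O(T)}$
of them. By \eqref{eqn:rare}, some $U\in\UU$ satisfies
\begin{equation}\label{eqn:avoid}
\#\bigl(\Gamma(U)\cap\{(p,zdc):(p,c)\in C\}\bigr)<T/100
\end{equation}
for every triple. We discharge $(z,r)$ with this $U$. The new defect $(z',r')$
involves $4T$ primes from $\BB(Y)$.

We build a tuple discharging $(z',r')$ from left to right. At any stage, let
$d$ be the modulus of the part already built, $H$ the set of unused primes in
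$\BB(Y/2)$, and $W$ the set of primes dividing $z'$ that have not yet been
placed. We may append any burst whose trace lies in
$$
\{(p,\ U_{<p}/(zd)\bmod p):p\in W\}.
$$
If there is no such burst then this set lies in a container, and
\eqref{eqn:avoid} gives $\#W<T/100$. So we append bursts until $\#W<T/100$,
and then place each remaining prime with four helpers by
Lemma~\ref{lem:four}. This uses at most
$$
2\cdot\frac{4T}{100}+4\cdot\frac{T}{100}=0.12T\le T(Y/4)
$$
helpers, so the condition $\#H\ge0.99\pi_{Y/2}$ holds throughout. Finally,
append unused primes from $\BB(Y/2)$ until there are exactly $T(Y/4)$ helpers.
The resulting defect has scale $Y/4$.
\end{proof}

\begin{corollary}\label{cor:close}
For each $q\in\Z_{>0}$ there is a $Y_0$ such that the following holds for all
sufficiently large $Y$ of the form $4^iY_0$. Let $z$ be a product of at most
$T(Y)/4$ distinct primes, each $2Y$-good and at most $Y^{7/4}$. Then every
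defect $(z,r)$ can be closed with helpers in $(q,4Y]$. In particular, the
product of the helpers is $e^{O(Y)}$.
\end{corollary}
\begin{proof}
Take $Y_0$ larger than $q$ and the constant of
Proposition~\ref{prop:shrink}. Only finitely many defects have all of their
primes in $\PP(2Y_0)$. Close each of them by Proposition~\ref{prop:close},
each time with helpers exceeding $4Y_0$ and twice all previous helpers. Let
$\EE$ be the set of all of these helpers. It is finite and sparse, and we take
$Y$ larger than its elements.

By Lemma~\ref{lem:four}, we can discharge $(z,r)$ with four helpers from
$\BB(2Y)$ for each prime. After appending further helpers from $\BB(2Y)$ if
necessary, we reach a defect of scale $Y$. Repeated use of
Proposition~\ref{prop:shrink} leads to a defect of scale $Y_0$. Different
moves draw their helpers from disjoint intervals above $2Y_0$, and none of
these helpers lies in $\EE$. We finish with the closing sequence held in
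reserve for the last defect.
\end{proof}

\section{Loops with small modulus}\label{sec:count}
Fix $q$, and let $Y_0$ be as in Corollary~\ref{cor:close}. Every prime used in
this section exceeds $q$.

\subsection{Proof of Theorem~\ref{thm:pairs}}
By Proposition~\ref{prop:upper}, only the lower bound remains. Let $R$ be a
large integer, and let $m$ be a product of $R$ distinct primes from
$\PP(2R\log R)$. Then $m$ and $R!$ are both of the form
$$
\exp\bigl(R\log R+O(R\log\log R)\bigr),
$$
and Proposition~\ref{prop:upper} bounds $E(m)$ by an expression of the same
form. Choose $Y=4^iY_0$ with
$$
C_1R\log\log R\le Y<4C_1R\log\log R,
$$
where $C_1$ is a large absolute constant, and put $t=\lfloor T(Y)/20\rfloor$.

By Lemma~\ref{lem:four}, almost all primes in $\PP(Y^{3/2})$ are both
$2Y$-good and $4Y$-good. Let $\ZZ$ be the set of products of $t$ distinct such
primes. Its members are at most $e^{O(Y)}$, and
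$\#\ZZ\ge Y^{t/2}\ge\exp(10^{-5}Y)$. So if $C_1$ is large enough then
\begin{equation}\label{eqn:Zbig}
\#\ZZ\ge2mE(m)/(R!)^2.
\end{equation}

To each $z\in\ZZ$ and each ordering $U$ of the prime factors of $m$, attach
the vector $(zU_{<p}\bmod p)_{p\mid m}$. By Cauchy--Schwarz, at least
$(R!\,\#\ZZ)^2/m$ ordered pairs $((z,U),(z',U'))$ have equal vectors. If
$z=z'$ then $U$ and $U'$ are equivalent. This accounts for at most $E(m)\#\ZZ$
pairs, which by \eqref{eqn:Zbig} is at most half of that bound. Hence there
are fixed $z\ne z'$ such that
$$
zU_{<p}\equiv z'U'_{<p}\md{p}\quad\text{for all }p\mid m
$$
holds for at least $(R!)^2/(2m)$ pairs $(U,U')$. Cancelling common factors, we
may assume that $z$ and $z'$ are co-prime; both still exceed $1$. For each of
these pairs, the tuples $P=(z,U)$ and $Q=(z',U')$ are compatible.

For each $p\mid z'$, append to $P$ four primes from $\BB(4Y)$ and then $p$,
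using Lemma~\ref{lem:four} to preserve compatibility. Now $|P|/|Q|$ is a
product of at most $5t\le T(Y)/4$ primes, all $2Y$-good and at most $Y^{7/4}$.
Every entry of $P$ exceeds $4Y$. By Corollary~\ref{cor:close} and
Lemma~\ref{lem:extend}, $P$ and $Q$ extend to equivalent tuples of modulus at
most
\begin{equation}\label{eqn:size}
me^{O(Y)}\le\exp(R\log R+C_2R\log\log R),
\end{equation}
where $C_2$ is absolute. Cut these at their first meeting. The primes of $z'$
come after $U$ in the first tuple, and those of $z$ come after $U'$ in the
second. So by Lemma~\ref{lem:cut} we get an irreducible pair that still begins
with $(z,U)$ and $(z',U')$. Distinct $(U,U')$ therefore give distinct
irreducible pairs.

Given $X$, take $R$ as large as possible with the right-hand side of
\eqref{eqn:size} at most $X$. Then $R\sim\log X/\log\log X$, and
$$
I_q(X)\ge\frac{(R!)^2}{2m}\ge X\exp\bigl(-O(R\log\log R)\bigr)
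\ge X\LL(X)^{-O(1)}.
$$
This completes the proof.
\qed

\subsection{Proof of Theorem~\ref{thm:moduli}}
Here we keep a large stock of undischarged small primes. We use the freedom to
choose among them to insert many different large blocks into both paths.

Fix an integer $j\ge30$ and put $\kappa=j^2$. Let $n$ be a large integer, let
$Y'$ be the least number $4^iY_0$ with $T(Y')\ge10jn$, and put $Y=jY'$ and
$\lambda=\log Y$. Then $n\le Y$, $\lambda\sim\log n$, and $Y'\ll jn\lambda$
with an absolute implied constant. In the two lemmas below, implied constants
may depend on $j$.

Let $\mathcal{R}$ be the set of $2Y'$-good primes in $\PP(Y)$, so that
$\#\mathcal{R}\sim\pi_Y$. Let $\XX$ be the set of integers in
$(Y^\kappa,2Y^\kappa]$ with no prime factor up to $Y^{j/3}$.

We start with $Q$ empty and $P$ a tuple of $\lceil Y/\lambda^2\rceil$ primes
from $\mathcal{R}$. At any stage, let $(z,r)$ be the defect
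\eqref{eqn:defect}, and let $H$ be the set of unused primes in $\mathcal{R}$.
A \emph{step} appends
$$
(x,p_1,\ldots,p_{\kappa-j})\text{ to }Q\qquad\text{and}\qquad
(h_1,\ldots,h_{\kappa+j},x)\text{ to }P.
$$
Here $x\in\XX$ is squarefree and co-prime to $|P|$, the $p_i$ are distinct
prime factors of $z$ other than the first entry of $P$, and the $h_i$ are
distinct elements of $H$. We require that
\begin{align}
xp_1\cdots p_{i-1}&\equiv r\md{p_i}\quad\text{for }1\le i\le\kappa-j,
\label{eqn:stepQ}\\
zh_1\cdots h_{\kappa+j}&\equiv1\md{x}.\label{eqn:stepP}
\end{align}
These conditions say that the tuples remain compatible. The step multiplies
$z$ by $\mu=\prod h_i/\prod p_i$.

We will make $n$ steps. Since $(\kappa+j)n\le jT(Y')/5$, we always have
$\#H\ge\pi_Y/2$. Each step adds $2j$ to the number of prime factors of $z$, so
this number stays between $Y/\lambda^2$ and $T(Y')/4$.

Call $x\in\XX$ \emph{blocked} for $(z,H)$ if \eqref{eqn:stepP} has fewer than
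$Y^{j-1/2}$ solutions in tuples of primes from $H$. Call $(z,H)$ \emph{free}
if at most $Y^{\kappa-3}$ elements of $\XX$ are blocked.

\begin{lemma}\label{lem:free}
Let $z$ be a product of primes from $\PP(Y)$, and let $H\subseteq\PP(Y)$ with
$\#H\ge\pi_Y/2$. Let $(\mu,H')$ be a random pair with the following
properties: $H'$ is obtained by deleting at most $\kappa+j$ elements of $H$;
the numerator and denominator of $\mu$ are products of at most $\kappa+j$
primes from $\PP(Y)$; and no value of $\mu$ has probability exceeding
$Y^{1-\kappa}$. Then $(z\mu,H')$ is free with probability at least $\frac12$.
\end{lemma}
\begin{proof}
Apply \eqref{eqn:LS} to the moduli of the $\sigma=Y^{\kappa+j-o(1)}$ tuples of
$\kappa+j$ primes from $H$. Every divisor $d>1$ of a member of $\XX$ exceeds
$Y^{j/3}$, so a dyadic decomposition gives
$$
\sum_{x\in\XX}V(x)
\le\sum_{Y^{j/3}<d\le2Y^\kappa}\frac{2Y^\kappa}{d}V^*(d)
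\ll Y^\kappa\bigl(Y^{\kappa+2j/3}+Y^\kappa\bigr)\sigma.
$$
Let $F_x$ be the set of classes $c$ modulo $x$ with $S(x,c)<2Y^{j-1/2}$. Each
contributes $\gg\sigma^2/Y^\kappa$ to $V(x)$, so
$$
\sum_{x\in\XX}\#F_x\le Y^{2\kappa-j/3+o(1)}.
$$
A given prime occurs in $O(Y^{j-1})$ of the tuples in a given class modulo
$x$. Hence $x$ can be blocked for $(z\mu,H')$ only if $1/(z\mu)\in F_x$.

We now argue as in Gallagher's larger sieve \cite{gallagher}. Let $\mu'$ be an
independent copy of $\mu$. If $\mu\ne\mu'$ then the numerator of $\mu-\mu'$
has size $Y^{O(1)}$, and so has $O(1)$ divisors in $\XX$. Therefore
$$
\sum_{x\in\XX}\Pr\bigl(\mu\equiv\mu'\md{x}\bigr)
\ll Y^\kappa\Pr(\mu=\mu')+1\ll Y.
$$
By Cauchy--Schwarz, the expected number of blocked $x$ is
$$
\ll\bigl(Y^{2\kappa-j/3+o(1)}\cdot Y\bigr)^{1/2}\le Y^{\kappa-4},
$$
since $j\ge30$. The lemma follows from Markov's inequality.
\end{proof}

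\begin{lemma}\label{lem:step}
If $(z,H)$ is free, then there are at least $Y^{\kappa-2}$ values of $x$ for
which some step using $x$ leads to a free pair.
\end{lemma}
\begin{proof}
There are $Y^{\kappa-j-o(1)}$ choices of $(p_1,\ldots,p_{\kappa-j})$. For each
one, \eqref{eqn:stepQ} confines $x$ to an invertible residue class, which has
$\asymp Y^j$ members in $(Y^\kappa,2Y^\kappa]$. By the linear sieve
\cite[Chapter 8]{hr}, $\gg Y^j/\lambda$ of these lie in $\XX$.

For each $i$, consider the list of all primes $p\mid z$ with
$xp_1\cdots p_{i-1}\equiv r\md{p}$. As $x$ runs through the members of its
class in $(Y^\kappa,2Y^\kappa]$, a prime outside
$\{p_1,\ldots,p_{\kappa-j}\}$ lies on this list a proportion $O(1/Y)$ of the
time. So the lists have average length $O(1)$, and only $O(Y^{j-1/\kappa})$
values of $x$ give a list longer than $Y^{1/\kappa}$.

Call $(x,p_1,\ldots,p_{\kappa-j})$ a \emph{candidate} if it satisfies
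\eqref{eqn:stepQ}, $x\in\XX$, and no list is longer than $Y^{1/\kappa}$. There
are $Y^{\kappa-o(1)}$ candidates. Each $x$ occurs in at most $Y$ of them,
since $p_i$ must be taken from the $i$th list.

Discard the candidates for which $x$ is blocked, is not squarefree, or has a
common factor with $|P|$. Since $P$ has $O(Y)$ entries, this excludes at most
$Y^{\kappa-3}+O(Y^{\kappa+1-j/3})$ values of $x$, and $Y^{\kappa-o(1)}$
candidates remain. Choose one of them uniformly at random, and then choose a
solution of \eqref{eqn:stepP} uniformly at random. This defines a step.

The value of $\mu$ determines the sets $\{p_i\}$ and $\{h_i\}$, and each set
$\{p_i\}$ belongs to $O(Y^j)$ candidates. So each value of $\mu$ has
probability at most
$$
Y^{j-\kappa+o(1)}\cdot Y^{1/2-j}\le Y^{1-\kappa}.
$$
By Lemma~\ref{lem:free}, the step leads to a free pair with probability at
least $\frac12$. Each $x$ is chosen with probability at most
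$Y^{1-\kappa+o(1)}$, and the lemma follows.
\end{proof}

Choose the last $\kappa+j$ entries of the initial tuple $P$ at random.
Lemma~\ref{lem:free} shows that for some choice the initial pair $(z,H)$ is
free. By Lemma~\ref{lem:step}, at least $Y^{(\kappa-2)n}$ sequences
$(x_1,\ldots,x_n)$ then arise from $n$ steps. Each $x_i$ has at most $3j$
prime factors, so a given product $x_1\cdots x_n$ comes from at most
$n^{3jn}\le Y^{3jn}$ sequences. Hence there are at least $Y^{(\kappa-4j)n}$
distinct products.

After the last step, close the defect by Corollary~\ref{cor:close} with $Y'$
in place of $Y$. The helpers are at most $4Y'<Y$, so they are unused. For
large $n$ we obtain equivalent tuples of modulus at most
\begin{equation}\label{eqn:size2}
(2Y)^{\lceil Y/\lambda^2\rceil+(\kappa+j)n}(2Y^\kappa)^ne^{O(Y')}
\le Y^{(2\kappa+C_3j)n},
\end{equation}
where $C_3$ is absolute. Cut them at their first meeting. The first entry of
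$P$ occurs in the other tuple after all of the $x_i$. So by
Lemma~\ref{lem:cut}, the modulus of the resulting irreducible pair is
divisible by $x_1\cdots x_n$. Its other prime factors are at most $2Y$, so
distinct products give distinct moduli.

The logarithm of the right-hand side of \eqref{eqn:size2} is asymptotic to
$(2\kappa+C_3j)n\log n$. Taking $n$ as large as possible for a given $X$, we
conclude that
$$
\liminf_{X\to\infty}\frac{\log M_q(X)}{\log X}\ge\frac{j^2-4j}{2j^2+C_3j}.
$$
Letting $j\to\infty$ proves the theorem.
\qed

\section{Related questions}\label{sec:questions}
We end with some questions that our methods leave open. The predictions below
are heuristic.
\begin{itemize}
\item\emph{Is $M_q(X)=X^{1/2+o(1)}$?}
Suppose that two orderings of the prime factors of $m$ are equivalent with
probability $1/\varphi(m)$. If $k\sim\alpha\log X/\log\log X$ with
$0<\alpha<1$, then $k!=X^{\alpha+o(1)}$, and there are $X^{1-\alpha+o(1)}$
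squarefree $m\le X$ with $k$ prime factors. We would then expect
$X^{\min(\alpha,1-\alpha)+o(1)}$ of them to be moduli of loops. This is
greatest at $\alpha=\frac12$, which is also the limiting value of $\alpha$ in
the proof of Theorem~\ref{thm:moduli}. Thus we expect the exponent $5/8$
observed in \cite{bi} not to persist, although we have not disproved it.

\item\emph{What is the correct power of $\LL(X)$ in Theorem~\ref{thm:pairs}?}
The same model gives $I_q(X)=X\LL(X)^{-2+o(1)}$, with the main contribution
coming from moduli that have nearly as many prime factors as possible. Since
$\LL(X)$ is about $X^{0.37}$ at $X=10^9$, one should not expect to see the
exponent $1$ in numerical data.

\item\emph{Does $G_1$ have infinitely many loops?}
This is conjectured in \cite{bi}. Our results show that loops remain plentiful
after any finite set of primes has been used, but they rely on the freedom to
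vary the root. For a fixed root we cannot even exclude the possibility that
$m+1$ is prime for every node $m$ of sufficiently high level.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{bms}
J.~Balogh, R.~Morris and W.~Samotij, \emph{Independent sets in hypergraphs},
J. Amer. Math. Soc. \textbf{28} (2015), 669--709.
\bibitem{survey}
J.~Balogh, R.~Morris and W.~Samotij, \emph{The method of hypergraph
containers}, Proceedings of the International Congress of Mathematicians (Rio
de Janeiro, 2018); arXiv:1801.04584.
\bibitem{bass}
H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup
problem for $SL_n$ $(n\ge3)$ and $Sp_{2n}$ $(n\ge2)$}, Publ. Math. IH\'ES
\textbf{33} (1967), 59--137.
\bibitem{booker}
A.~R.~Booker, \emph{On Mullin's second sequence of primes}, Integers
\textbf{12A} (2012), \#A4.
\bibitem{variant}
A.~R.~Booker, \emph{A variant of the Euclid--Mullin sequence containing every
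prime}, J. Integer Seq. \textbf{19} (2016), Article 16.6.4.
\bibitem{bi}
A.~R.~Booker and S.~A.~Irvine, \emph{The Euclid--Mullin graph}, J. Number
Theory \textbf{165} (2016), 30--57; arXiv:1508.03039.
\bibitem{bs}
A.~R.~Booker and O.~Simon, \emph{A generalisation of the Euclid--Mullin
sequences}, arXiv:2601.21901.
\bibitem{gallagher}
P.~X.~Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971),
77--81.
\bibitem{hr}
H.~Halberstam and H.-E.~Richert, \emph{Sieve methods}, Academic Press, London,
1974.
\bibitem{ik}
H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, Amer. Math. Soc.
Colloq. Publ., vol.~53, 2004.
\bibitem{mennicke}
J.~L.~Mennicke, \emph{Finite factor groups of the unimodular group}, Ann. of
Math. (2) \textbf{81} (1965), 31--37.
\bibitem{milnor}
J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Ann. of Math. Studies,
vol.~72, Princeton University Press, 1971.
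\bibitem{mullin}
A.~A.~Mullin, \emph{Recursive function theory}, Bull. Amer. Math. Soc.
\textbf{69} (1963), 737.
\bibitem{pt}
P.~Pollack and E.~Trevi\~no, \emph{The primes that Euclid forgot}, Amer. Math.
Monthly \textbf{121} (2014), 433--437.
\bibitem{rw}
O.~Roche-Newton and A.~Warren, \emph{Arcs in $\mathbb{F}_q^2$}, European J.
Combin. \textbf{103} (2022), 103512.
\bibitem{st}
D.~Saxton and A.~Thomason, \emph{Hypergraph containers}, Invent. Math.
\textbf{201} (2015), 925--992.
\end{thebibliography}
\end{document}
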